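# Full Abstraction for Fair Termination of Higher-Order Concurrent Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise when one higher-order concurrent probabilistic program can replace another without lowering any client's guaranteed probability of termination under fair scheduling. The language is ConcRandML, for which Li, Aguirre, Tassarotti and Birkedal gave a sound logic for may-termination and left must-termination open.

We assign to each program a convex set of probability laws on infinite traces. Fair refinement holds exactly when each law of the implementation can be coupled with a law of the specification so that any chosen hyperarithmetic observation agrees, up to arbitrarily small error. If clients can read an input stream, it holds exactly when the couplings can make whole traces agree. These results cover all quantifier-free interface types, including functions, recursive types and shared higher-order references. At every type, we also prove that preserving almost-sure termination is equivalent to preserving all guaranteed termination probabilities. As applications, we turn existing may-refinement proofs into liveness proofs and refute a conjectured distributive law.

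## 1 Introduction

Concurrent algorithms often toss coins for the sake of liveness, since randomness breaks the symmetries that let a scheduler delay progress forever. The resulting guarantee is that a program terminates with probability one, or with some stated probability, under every fair scheduler. To prove such guarantees modularly, one must know which replacements of a component preserve them. This paper gives an exact answer for a higher-order language with local state.

### 1.1 Motivating Example and Prior Work

Write $\oplus$ for a fair coin toss and $\mathsf{or}$ for a choice made by the scheduler. Consider

$$\mathsf{late} \triangleq 1\oplus(2\ \mathsf{or}\ 3),\qquad \mathsf{early}\triangleq(1\oplus2)\ \mathsf{or}\ (1\oplus3).$$

Both programs terminate under every fair scheduler, and they have the same possible result distributions. Now take a client that evaluates the program in one thread while a second thread bets on the result. The second thread either bets on 1, or tosses a coin to bet on 2 or 3, as the scheduler pleases. The client repeats this until a bet is wrong.

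With $\mathsf{early}$, each bet is right with probability at most $3/4$, so the client terminates almost surely. With $\mathsf{late}$, a fair scheduler can keep every bet right forever. Thus the interaction between coins and scheduling determines whether a replacement preserves liveness.

The logic Foxtrot [1] proves contextual refinements for programs of this kind. It observes *may-termination*, the termination probability under the most helpful scheduler. This observation identifies $()$ with $()\ \mathsf{or}\ \mathsf{diverge}()$, so it gives no termination guarantee. Li et al. leave must-termination as an open problem and expect a logic for it to need transfinite step-indexing. The table summarises the closest work.

| | Probability | Concurrency | Higher-order state | Liveness | Complete characterisation |
|---|---|---|---|---|---|
| Brookes [4] | no | yes | no | fair | traces |
| Deng et al. [6] | yes | finite-state | no | must, unfair | simulations |
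| Aguirre and Birkedal [2] | yes | choice only | no | must | through evaluation contexts |
| Foxtrot [1] | yes | yes | yes | no | no |
| **This paper** | yes | yes | yes | fair | couplings of traces |

### 1.2 Contributions and Key Ideas

Three ideas drive the characterisation.

First, our traces record the client's scheduling choices and coin tosses as well as calls and returns. Whether a given client terminates is then an arithmetical property of the trace.

Second, a client can test every $\Sigma^1_1$ property of the trace. The scheduler guesses a witness digit by digit, and fairness forces it to keep guessing. It cannot see future coins, but it can postpone each digit until that digit is almost determined.

Third, convex separation turns inequalities between tests into couplings. Fairness destroys the compactness needed for the usual minimax argument, and we recover it by capacitability.

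**Contributions.** We prove:

- full abstraction for fair termination, with and without input (Theorem 3.1);
- the equivalence of almost-sure and quantitative refinement (Theorem 3.2);
- a transfer theorem that obtains fair refinement from may-refinement (Theorem 3.3).

To our knowledge, Theorem 3.1 is the first full abstraction theorem for liveness in a language combining probability, concurrency and higher-order state.

**Outline.** Section 2 fixes the setting. Section 3 defines the model and states the results, and Section 4 applies them. Section 5 contains the proofs. Sections 6 and 7 discuss related work and remaining problems.

## 2 Preliminaries

### 2.1 Probability Theory

Let $X$ be the space of infinite sequences over a countable alphabet, coded by natural numbers. A *law* is a Borel probability measure on $X$. We write $\mu(f)$ for an integral and $d(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$ for total variation distance.

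For a map $h$ on $X$, an *$(h,\varepsilon)$-coupling* of $\mu$ and $\nu$ is a joint law with these marginals under which $h(x)=h(y)$ with probability at least $1-\varepsilon$. If $h$ is the identity, or is Borel with finite range, such a coupling exists exactly when $d(h_*\mu,h_*\nu)\le\varepsilon$.

Let $z\in\mathbb N^\omega$. A set $B\subseteq X$ is $\Sigma^1_1(z)$ if there is a $z$-computable tree $U$ such that

$$x\in B\iff \exists w\in\mathbb N^\omega\ \forall j.\ (x|j,\,w|j)\in U .$$

We call $w$ a *witness* for $x$. An *observation relative to $z$* is a map on $X$ with finite range and $\Sigma^1_1(z)$ fibres. Its fibres are then hyperarithmetic in $z$. A *payoff* is an observation with values in $\mathbb Q\cap(0,1]$. When no $z$ is mentioned, $z$ is computable.

Indicators of arithmetical sets are observations. Every Borel map with finite range is an observation relative to some $z$.

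**Lemma 2.1 (Online witnesses).** *Let $\xi$ be a random sequence, and let $x$ be a Borel function of $\xi$ that almost surely has a witness in $U$. For every $\varepsilon>0$ there are $n_1<n_2<\cdots$ and functions $w_j$ of $\xi|n_j$ such that $(w_j)_{j\ge1}$ is a witness for $x$ with probability at least $1-\varepsilon$.*

*Proof.* The Jankov–von Neumann theorem says that every analytic relation has a universally measurable selector [18, 18.1]. Use it to choose a witness measurably. Its $j$-th digit is a measurable integer-valued function, so it agrees with a function of a finite prefix outside a set of measure $\varepsilon2^{-j}$. ∎

### 2.2 The ConcRandML Language

ConcRandML [1] is a call-by-value language with recursive functions and types

$$\tau::=\alpha\mid\mathsf{unit}\mid\mathsf{bool}\mid\mathsf{nat}\mid\mathsf{int}\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid\mathsf{ref}\,\tau\mid\mu\alpha.\tau\mid\forall\alpha.\tau\mid\exists\alpha.\tau .$$

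The expression $\mathsf{rand}\,N$ samples uniformly from $\{0,\dots,N\}$, and $\mathsf{fork}\,e$ starts a thread. We take the *store operations* to be allocation, load, store, fetch-and-add (FAA) and compare-and-swap. Compare-and-swap and equality apply to base types and reference types. We omit presampling tapes, which are only a proof device.

Terms are explicitly typed, so each location has one closed type. Source programs and contexts contain no locations. We use the standard progress and preservation properties.

### 2.3 Operational Semantics

A configuration consists of a thread pool and a heap. A *scheduler* maps finite histories to probability distributions on thread indices. Picking an absent or finished thread is a stutter step. A run *terminates* when the main thread becomes a value, and otherwise it *diverges*.

We freely give schedulers private memory and randomness. Conditioning on the history produces an ordinary scheduler with the same law on runs. The same remark applies to the strategies of Section 3.

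A run is *fair* if it terminates, or if every thread that is not a value at some time is picked at that time or later. A scheduler is fair if its run is almost surely fair. Some such restriction is needed for must-termination, since a scheduler could otherwise stutter forever.

**Lemma 2.2.** *For every scheduler $S$ and $\varepsilon>0$ there is a fair scheduler $S'$ such that $\Pr_{S'}(G)\ge\Pr_S(G\cap\mathrm{Fair})-\varepsilon$ for all events $G$.*

*Proof.* Fairness is a conjunction of conditions $F_1,F_2,\dots$, one for each thread and time. Each is confirmed by a finite prefix whenever it holds. Choose increasing times $n_j$ such that, under $S$, the probability that $F_j$ holds but is unconfirmed at time $n_j$ is at most $\varepsilon2^{-j}$.

Let $S'$ follow $S$ until it misses one of these deadlines, and use round-robin from then on. Every run of $S'$ is fair. The fair runs of $S$ that cause a switch have probability at most $\varepsilon$. ∎

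As in [1], $\mathsf{nondet}()$ allocates a counter, forks a helper thread that increments it forever, and reads it. Under fairness it returns, and the scheduler can make it return any natural number. The expression $e_1\ \mathsf{or}\ e_2$ branches on whether $\mathsf{nondet}()$ is zero. Waiting is implemented by busy loops.

A *monitor* for a tree $U$ is a thread that watches a growing list $\mathit{log}$. For $j=1,2,\dots$, it chooses $w_j$ by $\mathsf{nondet}()$, waits until $\mathit{log}$ has $j$ entries, and sets a flag $\mathit{stop}$ if $(\mathit{log}|j,w|j)\notin U$. If the log grows without bound in a fair run and the flag is never set, then the limit of the log has a witness.

### 2.4 Contextual Refinement

For a closed program $P$, started on the empty heap, put

$$\mathrm{div}(P)=\sup_{S\text{ fair}}\Pr\nolimits_S(\text{diverges}),\qquad \mathrm{may}(P)=\sup_S\Pr\nolimits_S(\text{terminates}).$$

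Thus $1-\mathrm{div}(P)$ is the guaranteed termination probability. Terminating runs are fair, so by Lemma 2.2 fair schedulers also suffice for $\mathrm{may}$.

For terms $\Gamma\vdash e,e':\tau$, define three preorders. In each, $C$ ranges over well-typed closing contexts.

- **Fair refinement**, $e\sqsubseteq e'$: $\mathrm{div}(C[e])\le\mathrm{div}(C[e'])$ for all $C$.
- **Fair refinement with input**, $e\sqsubseteq_{\rm in}e'$: the same inequality holds when $C$ may use a primitive $\mathsf{input}:\mathsf{nat}\to\mathsf{nat}$, for every interpretation $z\in\mathbb N^\omega$ of that primitive.
- **May-refinement** [1], $e\precsim e'$: $\mathrm{may}(C[e])\le\mathrm{may}(C[e'])$ for all $C$.

In all three, $e$ is the implementation and $e'$ is the specification. Let $\bar x$ be the tuple of variables of $\Gamma$, or $()$ if $\Gamma$ is empty, and put $\hat e=\lambda\bar x.\,e$.

**Lemma 2.3.** *The programs $C[e]$ and $C[\hat e\,\bar x]$ have the same values of $\mathrm{div}$ and $\mathrm{may}$.*

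*Proof.* When a copy of $\hat e\,\bar x$ is reached, its argument is a value. It reduces to the corresponding instance of $e$ by a fixed number of pure deterministic steps. Each such reduction lowers the number of copies lying outside abstractions, so a thread makes only finitely many extra steps in a row. Schedulers therefore translate in both directions by inserting or skipping these steps, which preserves termination and fairness. ∎

## 3 Trace Laws

Except in Theorem 3.2, we assume that the types in $\Gamma$ and $\tau$ are closed and contain no $\forall$ or $\exists$. Programs and contexts may still use polymorphism internally.

### 3.1 The Program Machine

Let $\mathcal T$ be the least set of types that contains the type of $\hat e$, $\mathsf{unit}$ and $\mathsf{bool}$, and is closed under taking components and unfolding $\mu$. This set is finite.

A value of a type in $\mathcal T$ is a finite tree of pairs, injections and folds, whose leaves are constants, functions or locations. A *pattern* is such a tree with typed names in place of its functions and locations. There are *program names* $p_0,p_1,\dots$ and *client names* $g_0,g_1,\dots$, each allocated in order. Client names have function types.

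A state of the machine consists of a heap, a *table* mapping program names to values, and a finite set of threads. Client names occur in the state as opaque values. Values cross the interface through two operations.

- $\mathrm{send}(v)$ traverses $v$ from left to right and produces a pattern, extending the table as it goes. Each function receives a new program name. Each location receives its existing name, or a new one if it has none.
- $\mathrm{recv}(a)$ replaces location names by their table entries. It applies to *admissible* patterns: their function leaves are the next unused client names, and their location leaves are existing program names.

Every call across the interface opens a *question*, and questions are numbered in order of appearance. A thread is either *running* an expression or *waiting* for the answer to a question at an evaluation context. A thread started by a client call *owes* the answer to that call. A forked thread owes nothing and is deleted when it becomes a value.

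Initially the heap is empty, there are no threads, and the table is $p_0\mapsto\hat e$. The machine obeys the following commands.

| Command | Effect | Letter emitted |
|---|---|---|
| $\mathsf{note}\ n$ | none | $\mathsf{note}\ n$ |
| $\mathsf{flip}\ N$ | draws $b$ uniformly from $\{0,\dots,N\}$ | $\mathsf{coin}(N,b)$ |
| $\mathsf{call}(p,a)$ | opens $q$ and starts a thread $\mathrm{table}(p)\ \mathrm{recv}(a)$ owing $q$ | $\mathsf{call}(p,a)$ |
| $\mathsf{answer}(q,a)$ | the thread waiting for $q$ at $E$ resumes as $E[\mathrm{recv}(a)]$ | $\mathsf{answer}(q,a)$ |
| $\mathsf{op}(\bar a)$ | applies a store operation at a reference type in $\mathcal T$ to $\mathrm{recv}(\bar a)$, with result $v$ | $\mathsf{op}(\bar a,\mathrm{send}\,v)$ |
| $\mathsf{run}\ t$, with $t$ at $E[g\,v]$ | opens $q$; then $t$ waits for $q$ at $E$ | $\mathsf{call}(g,\mathrm{send}\,v)$ |
| $\mathsf{run}\ t$, with $t$ a value $v$ owing $q$ | deletes $t$ | $\mathsf{answer}(q,\mathrm{send}\,v)$ |
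| $\mathsf{run}\ t$, otherwise | one reduction step of $t$ | none (a *silent* step) |

The command $\mathsf{run}\ t$ is enabled when $t$ is running. The other commands are *client commands*. One is enabled when it is well typed, its patterns are admissible, and any question it answers is an open question of the program. This can be decided from the letters emitted so far.

A *strategy* maps finite histories to distributions on enabled commands. A play is *fair* if it emits infinitely many letters and every running thread is eventually run. Its *trace* is its sequence of letters. From now on $X$ is the space of infinite sequences of letters.

A strategy is fair if its play is almost surely fair. Any finite history can be continued fairly by round-robin, interleaved with $\mathsf{note}\ 0$.

**Definition.** $[\![e]\!]$ is the set of trace laws of fair strategies for $e$.

This set is nonempty. It is convex because strategies can be mixed.

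### 3.2 Main Results

**Theorem 3.1 (Full abstraction).**

*(a) $e\sqsubseteq e'$ if and only if, for every $\mu\in[\![e]\!]$, every observation $h$ and every $\varepsilon>0$, there is an $(h,\varepsilon)$-coupling of $\mu$ with some $\nu\in[\![e']\!]$.*

*(b) $e\sqsubseteq_{\rm in}e'$ if and only if, for every $\mu\in[\![e]\!]$ and every $\varepsilon>0$, there is an $(\mathrm{id},\varepsilon)$-coupling of $\mu$ with some $\nu\in[\![e']\!]$.*

In other words, the closure of $[\![e]\!]$, ordered by inclusion, is a fully abstract denotation. The topology is setwise convergence on hyperarithmetic sets in (a), and total variation in (b). Section 4 shows that the error $\varepsilon$ is necessary and that the two conditions differ.

**Theorem 3.2 (Almost-sure termination).** *Let $e,e'$ have any type. If $e\not\sqsubseteq e'$, then for every $\delta>0$ some context $C'$ satisfies*

$$\mathrm{div}(C'[e'])=0\quad\text{and}\quad\mathrm{div}(C'[e])\ge1-\delta .$$

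*Hence $e\sqsubseteq e'$ exactly when replacing $e'$ by $e$ preserves fair almost-sure termination in all contexts. The same holds with input.*

Call a term *responsive* if, under each of its trace laws, almost surely every client call is answered. Call it *prompt* if no reachable state of its machine can execute $\mathsf{fork}$ or begin an infinite sequence of silent steps.

**Theorem 3.3 (Transfer).** *If $e'$ is prompt and responsive, the following are equivalent:*

1. *$e\sqsubseteq e'$;*
2. *$e$ is responsive and $e\precsim e'$;*
3. *$[\![e]\!]\subseteq[\![e']\!]$.*

Theorems 3.1 and 3.3 rest on two translations.

**Proposition 3.4 (Contexts are properties).** *For every context $C$ with input $z$ there are sets $D_C,H_C\subseteq X$, arithmetical in $z$, such that for all $e$,*

$$\mathrm{div}(C[e])=\sup_{\mu\in[\![e]\!]}\mu(D_C),\qquad\mathrm{may}(C[e])=\sup_{\mu\in[\![e]\!]}\mu(H_C).$$

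**Proposition 3.5 (Properties are contexts).** *For every payoff $f$ relative to $z$ there is a context $C$ with input $z$ such that, for all $e$,*

$$\mathrm{div}(C[e])=\sup_{\mu\in[\![e]\!]}\mu(f).$$

*If $z$ is computable, no input is needed. If the fibres of $f$ are finite Boolean combinations of cylinders, another context without input gives the same identity for $\mathrm{may}$.*

Applying Theorem 3.1(a) to the indicator of $H_C$ shows that fair refinement implies may-refinement.

## 4 Case Studies

### 4.1 The Distributive Law

Li et al. prove $\mathsf{early}\precsim\mathsf{late}$, as an instance of one half of a distributive law. They suggest that the other half needs a stronger logic [1, Appendix E]. That half is false.

Let $B$ consist of the traces that begin with a call of $p_0$ and continue in one of two ways:

- $\mathsf{note}\ 0$, then the answer $1$;
- $\mathsf{note}\ 1$, then $\mathsf{coin}(1,b)$, then the answer $2+b$.

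A strategy for $\mathsf{late}$ reaches $B$ with probability one. It runs the program's toss, issues the matching note, and resolves $\mathsf{or}$ after seeing $b$.

Now consider $\mathsf{early}$. If the note precedes the program's toss, only one outcome of that toss can lead to $B$. If the toss comes first, then $\mathsf{or}$ has already been resolved. With probability $1/2$ the result is then a fixed element of $\{2,3\}$, which equals $2+b$ with probability $1/2$. So every law of $\mathsf{early}$ gives $B$ probability at most $3/4$.

By Proposition 3.5, both $\mathsf{late}\sqsubseteq\mathsf{early}$ and $\mathsf{late}\precsim\mathsf{early}$ fail.

### 4.2 Predicting the Future

Let $e=\lambda n.\,()$, and let $e'$ be

```
let m = nondet() in let c = ref 0 in
λn. if FAA(c,1) = 0 && n > m then diverge() else ()
```

To imitate $e$, this program must choose in advance a bound on its first argument. Nevertheless $e\sqsubseteq_{\rm in}e'$.

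Fix a fair strategy for $e$ and $\varepsilon>0$. Let $N_j$ be the first argument passed to the function returned by the $j$-th call of $p_0$, or $0$ if there is none. Choose $m_j$ with $\Pr(N_j>m_j)\le\varepsilon2^{-j}$. The strategy for $e'$ picks $m=m_j$ in that call, executes each FAA as soon as its call arrives, and otherwise imitates the given strategy. If a bound is exceeded, it switches to round-robin. The traces differ with probability at most $\varepsilon$, so Theorem 3.1(b) applies.

The error cannot be removed. A client may draw an unbounded $N_1$ from coins tossed after the function has been returned, and then $e'$ fails to answer with positive probability. The specification's strategy may use the law of the future, but it never sees future outcomes.

> **Slogan: Prophesy laws, not outcomes.**

### 4.3 Sodium and Other Samplers

Li et al. prove may-equivalences between ideal samplers and three implementations: a parallel batch sampler, a rejection sampler, and Sodium's `randombytes_uniform`. Each ideal sampler is prompt and responsive.

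The implementations are responsive too. The batch sampler joins two threads that each take finitely many steps. Each call of the other two uses only local data, and every iteration accepts with probability bounded away from zero.

Theorem 3.3 therefore gives $[\![\mathit{impl}]\!]\subseteq[\![\mathit{spec}]\!]$ in all three cases. Replacing the ideal sampler by its implementation preserves every client's fair termination guarantee, on every input.

### 4.4 Input Makes a Difference

**Proposition 4.1.** *There are closed terms of type $(\mathsf{nat}\to\mathsf{unit})\to\mathsf{unit}$ with $e\sqsubseteq e'$ and $e\not\sqsubseteq_{\rm in}e'$.*

*Proof.* Let $A=\{y\in\mathbb N^\omega:\omega_1^y=\omega_1^{CK}\}$. We use four classical facts [19].

- $A$ is $\Sigma^1_1$ and is not all of $\mathbb N^\omega$.
- Every sequence computable from a member of $A$ lies in $A$.
- Every nonempty $\Sigma^1_1$ subset of $\mathbb N^\omega$ meets $A$ (Gandy).
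- If $y\in A$, then the pair $(y,u)$ lies in $A$ for Lebesgue-almost every $u$ (Sacks, Tanaka).

Let $e$ take a callback $g$ and execute $g(\mathsf{nondet}())$ forever. Let $e'$ do the same, except that each invocation logs its numbers and forks a monitor for a computable tree defining $A$. Before each callback it checks the monitor's flag, and it diverges if the flag is set.

Fix $y\notin A$. Consider the traces with one invocation whose callbacks spell out $y$. Some law of $e$ gives them probability one, and every law of $e'$ gives them probability zero. By Theorem 3.1(b), $e\not\sqsubseteq_{\rm in}e'$.

Now let $C$ have no input, and take a rational $r<\mathrm{div}(C[e])$. The codes of fair strategies for $e$ that give $D_C$ probability greater than $r$ form a nonempty arithmetical set. Choose such a code in $A$. The play is almost surely computable from this code and a uniform random sequence. Hence, almost surely, the numbers chosen by each invocation form a member of $A$, after padding with zeros if there are only finitely many.

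Apply Lemma 2.1 to the play, with error $\varepsilon2^{-i}$ for the $i$-th invocation. A strategy for $e'$ imitates the chosen strategy and gives each monitor the predicted digits. It keeps waiting monitors scheduled, and switches to round-robin if any flag is set. Its trace law is within $\varepsilon$ of the original. Proposition 3.4 gives $\mathrm{div}(C[e'])\ge r-\varepsilon$, so $e\sqsubseteq e'$. ∎

## 5 Soundness and Completeness

### 5.1 Proof of Proposition 3.4

By Lemma 2.3 we may work with $C[\hat e\,\bar x]$.

**The client machine.** This is the machine of Section 3.1 with the two sides exchanged. It starts with a *root* thread $C[p_0\,\bar x]$ and numbers its threads from 1. It treats program names as opaque values and keeps a table for client names.

Its private heap holds only references whose types are outside $\mathcal T$. Store operations at types in $\mathcal T$, including allocation, are *shared*: they are requested through $\mathsf{op}$ letters. All its locations of those types are thus program names. Each location has only one name, so the client can compare them itself.

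The client machine *replays* a trace as follows.

- A call or answer made by the program is received, starting or resuming a thread.
- $\mathsf{note}\ t$ does nothing if $t$ is not a running thread. If the next step of $t$ is deterministic and private, that step is performed.
- Otherwise the next step of $t$ is a $\mathsf{rand}$, a call of a program name, an answer, or a shared operation. The letter after $\mathsf{note}\ t$ must be the corresponding letter. The step is performed on reading it, and takes its result from it.
- In every other case the replay fails.

Let $H_C$ contain the traces on which the root becomes a value before any failure. Let $D_C$ contain those on which the replay never fails, the root never becomes a value, and every running client thread is eventually noted. Replay is computable from $z$, so both sets are arithmetical in $z$. Neither depends on $e$.

**Linking.** Suppose that the two machines have processed the same finite trace. Their *link* is the closed configuration obtained by three operations.

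1. Repeatedly replace names by their table entries. This terminates, because an entry mentions only older names.
2. Take the union of the heaps.
3. Plug each thread owing $q$ into the evaluation context waiting for $q$.

The third operation groups threads into *chains*. Each chain has one running thread, at its inner end, and becomes one closed thread. The root's chain becomes the main thread. We ignore location renaming and finished forked threads. The initial link is $C[\hat e\,\bar x]$.

Call a call or answer across the interface a *handover*. Linking has three properties.

**(L1)** *A handover leaves the link unchanged.* After substitution, the pattern sent denotes exactly the value that was sent.

**(L2)** *Any other step of a running thread changes the link as the next reduction of its closed thread does, with the same probabilities.* Names stand for functions and locations, so substitution preserves the decomposition into evaluation context and redex. The only special redexes are applications of names, which are handovers, and shared operations, which act on the same cell in the program machine and in the link.

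**(L3)** *A chain makes only finitely many handovers in a row.* An answer shortens the chain. After a call, the new thread applies a table entry. It hands over again only if that entry is an older name, and this handover is again a call.

**From schedulers to strategies.** Let $S$ be a fair scheduler. We define a strategy that keeps the link equal to the configuration of a run under $S$. It repeats the following actions, preceding each step of a client thread $t$ by $\mathsf{note}\ t$.

1. Perform all available handovers. There are finitely many by (L3).
2. Consult $S$. If the chosen thread is not a value, perform the step given by (L2).
3. Issue $\mathsf{note}\ 0$.

If the root becomes a value, the strategy continues by round-robin.

After action 1, running threads correspond exactly to closed threads that are not values. The strategy is therefore fair. Its trace almost surely lies in $D_C$ when the run diverges, and in $H_C$ when the run terminates. This proves both inequalities $\le$.

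**From strategies to schedulers.** Given a fair strategy, the scheduler simulates it and replays its trace. For a step covered by (L2), it picks the corresponding closed thread and takes any random outcome from the real step. For other steps it stutters. If the replay fails or the real run terminates, the simulation continues privately.

Suppose that the play is fair and its trace is in $D_C$. Every running thread of either machine eventually moves. By (L3), every closed thread that is not a value is eventually picked. The main thread never becomes a value, since finitely many handovers would then make the root a value. So the run is fair and diverges.

If the trace is in $H_C$, the run terminates. Lemma 2.2 now gives both inequalities $\ge$. ∎

### 5.2 Proof of Proposition 3.5

Join the trees for the fibres of $f$, using the first witness digit to select a fibre. This gives a $z$-computable tree $U$ and a computable map $c:\mathbb N\to\mathbb Q\cap(0,1]$ such that every trace $x$ has a witness, and every witness $w$ for $x$ satisfies $f(x)=c(w_1)$.

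**The context.** The context binds $\lambda\bar x.[\cdot]$ as the value of $p_0$ and forks a monitor for $U$. We modify the monitor in one way: just after choosing $w_1$, it tosses a coin and sets $\mathit{stop}$ with probability $1-c(w_1)$. We call the other outcome *success*.

The main thread is the *driver*. For each function or reference type in $\mathcal T$, it keeps a list of the program names of that type and their values. Since $\mathcal T$ is finite, $\mathrm{send}$ and $\mathrm{recv}$ are finitely many mutually recursive, well-typed programs. Location equality finds existing names. A client name $g$ is implemented by the *stub*

```
λv. let r = ref none in
    post(call, g, v, r);
    wait until r holds some w; w
```

Messages have a finite sum type indexed by $\mathcal T$. The driver stores the reply cell $r$ of each open question in a list for its type. Messages pass through a ticket queue:

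```
post(m) = let n = FAA(next,1) in
          wait until !turn = n; slot := some m
```

The driver repeats the following round.

1. If $\mathit{stop}$ is set, return $()$.
2. If a ticket is outstanding, wait for the slot to fill and *take* its message. Empty the slot, increment $\mathit{turn}$, and append the program's letter to $\mathit{log}$.
3. If no ticket was outstanding, decode $\mathsf{nondet}()$ as a client command, using $\mathsf{note}\ 0$ if it is not enabled. *Perform* the command and append its letter.

A flip is performed by $\mathsf{rand}$, an answer by writing the reply cell, and a store operation directly. A call with question $q$ is performed by forking $\mathsf{post}(\mathsf{answer},q,F\,v)$, where $F$ is the named function and $v$ is the received argument.

In a fair divergent run, every round ends and appends one letter. Tickets are served in order, so every posted message is eventually taken.

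**The correspondence.** Replace each client name in a machine state by its stub. The machine's heap is then the real heap without the cells used by the test itself. Each machine thread corresponds to a real thread at the same expression, inside the frame $\mathsf{post}(\mathsf{answer},q,[\cdot])$ if it owes $q$. There are three exceptions.

- A thread about to emit a letter may already be inside a stub or $\mathsf{post}$, with its message not yet taken.
- A waiting thread is inside a stub, with its message taken and its reply cell empty.
- A resumed thread may still be inside the stub, with its reply cell full.

This correspondence is preserved when steps are matched as follows. A reduction of program code matches a silent step. Taking a message matches running its sender. Performing a client command matches that command, at the single step where it takes effect. All other real steps match nothing. The driver is sequential, so $\mathit{log}$ records the trace in order.

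**Upper bound.** Fix a fair scheduler. Let $\mathbb E'$ denote expectation in the process where the monitor's toss is conditioned on success. This process is still almost surely fair.

A strategy simulates this process and issues the matching commands. If the simulated run terminates, the strategy continues by round-robin. In a fair divergent run there are infinitely many rounds, every message is taken, and every resumed thread leaves its stub. The strategy is therefore fair. Let $\mu$ be its trace law.

In a fair divergent run $\mathit{stop}$ is never set. So the toss succeeds, $w$ is a witness for the trace, and $f(x)=c(w_1)$. Consequently

$$\Pr(\text{diverges})=\mathbb E'\big[c(w_1)\,\mathbf 1_{\text{diverges}}\big]\le\mu(f).$$

**Lower bound.** Fix a fair strategy with trace law $\mu$, and apply Lemma 2.1 to its trace. A scheduler simulates the strategy as follows.

- For a silent step, it steps the corresponding thread.
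- For a client command, it runs one driver round with $\mathsf{nondet}()$ returning the code of that command. After an answer, it also runs the resumed thread out of its stub.
- For a letter of the program, it runs the sender through $\mathsf{post}$ and then runs one driver round.

Tickets are drawn only in the last case, so none is outstanding at the start of a client command.

After the $n_j$-th letter, the scheduler runs the monitor through its $j$-th test with the predicted digit $w_j$. After every letter, it gives one step to each waiting stub and each $\mathsf{nondet}$ helper. If the real run terminates, the simulation continues privately.

The simulated play does not depend on the monitor's toss. So, with probability at least $\mu(f)-\varepsilon$, the predicted digits form a witness and the toss succeeds. On that event the run diverges, and it is almost surely fair because the play is. Lemma 2.2 gives $\mathrm{div}(C[e])\ge\mu(f)-2\varepsilon$. Let $\varepsilon\to0$.

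**The may-version.** Here $f$ is a computable function of the first $n$ letters, for some $n$. Omit the monitor. After $n$ rounds, let the driver return with probability $f(\mathit{log})$ and loop otherwise. The same two translations match the laws of the first $n$ letters, which gives the identity for $\mathrm{may}$. ∎

### 5.3 Proof of Theorem 3.1

For both "if" directions, apply the coupling to the indicator of $D_C$ and use Proposition 3.4.

**Part (a), only if.** Let $h$ take values in $\{1,\dots,k\}$. The vectors $h_*\nu$, for $\nu\in[\![e']\!]$, form a convex subset of the probability simplex. Suppose that $h_*\mu$ is outside its closure. Then some $c\in\mathbb R^k$ satisfies

$$\mu(c\circ h)>\sup_{\nu\in[\![e']\!]}\nu(c\circ h).$$

By shifting, scaling and perturbing $c$, we may assume that its entries lie in $\mathbb Q\cap(0,1]$. Then $c\circ h$ is a payoff, and Proposition 3.5 contradicts $e\sqsubseteq e'$.

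**Part (b), only if.** Give the laws on $X$ the weak topology, which is Polish, and put $K=[\![e']\!]$.

*$K$ is analytic.* Strategies form a Polish space, being a countable product of spaces of distributions. The probability of a cylinder of plays is continuous in the strategy. By a monotone class argument, the probability of any Borel set of plays is Borel in the strategy. Hence fair strategies form a Borel set, and the map to trace laws is Borel.

*$K$ contains the barycentre of every probability measure $\pi$ on a compact subset of $K$.* By the Jankov–von Neumann theorem, choose measurably a fair strategy for each $\nu\in K$. Draw $\nu$ from $\pi$ privately and play its strategy.

Now let $\mu\in[\![e]\!]$. Every Borel $f:X\to[0,1]$ is a uniform limit of payoffs, each relative to some input. Proposition 3.5 therefore gives $\mu(f)\le\sup_{\nu\in K}\nu(f)$. The next lemma finishes the proof. It is a separation theorem of a classical kind, and we claim no novelty for it (see Section 6).

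**Lemma 5.1.** *Let $K$ be an analytic set of laws that contains all barycentres of probability measures on its compact subsets. If $\mu(f)\le\sup_{\nu\in K}\nu(f)$ for every Borel $f:X\to[0,1]$, then $\inf_{\nu\in K}d(\mu,\nu)=0$.*

*Proof.* For any set $M$ of laws, define

$$\gamma(M)=\inf_f\Big[\sup_{\nu\in M}\nu(f)+\mu(1-f)\Big],$$

where $f$ ranges over Borel maps $X\to[0,1]$ and $\sup\emptyset=0$. By hypothesis, $\gamma(K)\ge1$.

We use Choquet's theorem [18, 30.13]. Suppose that a finite monotone set function on a Polish space is continuous along increasing unions, and that its value on each compact set is the infimum of its values on open supersets. Then its value on each analytic set is the supremum of its values on compact subsets. Our $\gamma$ is finite and monotone, and we check the other two conditions.

*Increasing unions.* Let $M_n$ increase, with $\gamma(M_n)\le r$ for all $n$. Choose $f_n$ whose bracket for $M_n$ is at most $r+1/n$. By weak compactness in $L^2(\mu)$ and Mazur's lemma, there are finite convex combinations $g_n$ of $\{f_m:m\ge n\}$ that converge $\mu$-almost everywhere. Put $g=\liminf g_n$ at every point.

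If $\nu\in M_k$ and $n\ge k$, then $\nu(g_n)+\mu(1-g_n)\le r+1/n$. Fatou's lemma for $\nu$ and dominated convergence for $\mu$ give $\nu(g)+\mu(1-g)\le r$. Hence $\gamma(\bigcup_n M_n)\le r$.

*Open supersets.* Let $\gamma(M)<r$, as witnessed by $f$. By inner regularity of $\mu$, we may replace $f$ by a smaller nonnegative upper semicontinuous function and keep the inequality strict. Choose $s$ with

$$\sup_{\nu\in M}\nu(f)<s<r-\mu(1-f).$$

Then $\{\nu:\nu(f)<s\}$ is an open superset of $M$ on which $\gamma$ is less than $r$.

Choquet's theorem now gives a compact $K_0\subseteq K$ with $\gamma(K_0)>1-\varepsilon$. Let $K_1$ be the set of barycentres of probability measures on $K_0$. It is compact and convex, and $K_0\subseteq K_1\subseteq K$.

For continuous $f:X\to[0,1]$, the function $\nu(f)+\mu(1-f)$ is affine and continuous in each of $\nu$ and $f$. Since $K_1$ is compact and convex, the minimax theorem [22] lets us exchange the maximum over $\nu\in K_1$ with the infimum over continuous $f$. So a single $\nu\in K_1$ satisfies $\mu(f)-\nu(f)\le\varepsilon$ for all such $f$. This means $d(\mu,\nu)\le\varepsilon$. ∎

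### 5.4 Proof of Theorem 3.2

Choose a context $C$ and a rational $r$ with

$$v:=\mathrm{div}(C[e'])<r<\mathrm{div}(C[e]).$$

For a constant $k_0$ fixed below, let $C'$ be

```
let stop = ref false in
for k = k0, k0+1, ... :
  if !stop then return ();
  let c = ref 0 in
  repeat k times:
    fork (C[·]; if FAA(c,1) + 1 > (1-r)k then stop := true)
```

The $k$ copies started in one iteration form *block $k$*. Different copies use disjoint threads and locations. A copy *survives* if it never returns. A fair run diverges exactly when every block has at least $rk$ survivors.

**The implementation.** Fix a fair scheduler under which $C[e]$ diverges with probability $p>r$. Run every copy under an independent instance of it, and interleave the copies and all remaining threads fairly. By Hoeffding's inequality, block $k$ has fewer than $rk$ survivors with probability at most $e^{-2(p-r)^2k}$. Choose $k_0$ so that these bounds sum to at most $\delta$. Then $\mathrm{div}(C'[e])\ge1-\delta$.

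**The specification.** A scheduler may correlate the copies, so we cannot assume independence. Let $V(\rho)$ be the supremum of divergence probabilities over fair schedulers from a configuration $\rho$ of $C[e']$. A scheduler can take any one step and then continue near-optimally. So no step increases $V$ in expectation.

Fix a fair scheduler for $C'[e']$ and a block $k$. Let $\rho^i_t$ be the configuration of its $i$-th copy at time $t$. This is the initial configuration before the copy starts, and it is frozen once the copy returns. At most one copy moves at each step, so for $s>0$,

$$M_t=\prod_{i=1}^k\big(1+sV(\rho^i_t)\big)$$

is a nonnegative supermartingale with $M_0=(1+sv)^k$.

Let $G_i$ be the event that the whole run diverges and copy $i$ survives. The rest of the system acts on that copy only as a randomised scheduler, and on $G_i$ the copy's run is almost surely fair. By Lemma 2.2, the conditional probability of $G_i$ given the history up to time $t$ is at most $V(\rho^i_t)$. Lévy's zero–one law then gives $V(\rho^i_t)\to1$ almost surely on $G_i$.

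On divergence, at least $rk$ of the events $G_i$ occur. Fatou's lemma yields

$$\Pr(\text{diverges})\le\left(\frac{1+sv}{(1+s)^r}\right)^k .$$

Since $v<r$, the base is less than 1 for small $s$. The bound holds for every $k\ge k_0$, so $\mathrm{div}(C'[e'])=0$. The argument is unchanged if $C$ has input. ∎

### 5.5 Proof of Theorem 3.3

Theorem 3.1(a) gives $3\Rightarrow1$. It also gives $1\Rightarrow2$, when applied to $H_C$ and to the arithmetical set of traces in which every client call is answered.

Assume 2 and fix $\mu\in[\![e]\!]$. Write $\mu[u]$ for the probability that the trace begins with the word $u$. Apply the separation argument of Section 5.3 to partitions generated by finitely many cylinders, using the may-version of Proposition 3.5. This gives fair strategies $\sigma_m$ for $e'$ whose laws satisfy $\nu_m[u]\to\mu[u]$ for every $u$.

Let $p_m(\eta)$ be the probability of the finite history $\eta$ under $\sigma_m$. Let $p_m(\eta,a)$ be the probability of $\eta$ followed by the command $a$. Pass to a subsequence along which all these numbers converge, to $p(\eta)$ and $p(\eta,a)$. By Fatou's lemma, $\sum_a p(\eta,a)\le p(\eta)$.

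Define $\sigma$ to issue $a$ after $\eta$ with probability $p(\eta,a)/p(\eta)$, putting any remaining mass on $\mathsf{note}\ 0$. When $p(\eta)=0$, it always issues $\mathsf{note}\ 0$. Induction on histories gives $\Pr_\sigma(\eta)\ge p(\eta)$.

Fix a nonempty word $u$. The histories whose trace is a prefix of $u$ form a finitely branching tree. Since $e'$ is prompt, this tree has no infinite branch, so it is finite by König's lemma. Summing over its histories whose last step completes $u$ gives

$$\Pr\nolimits_\sigma(\text{the trace begins with }u)\ \ge\ \lim_m\nu_m[u]=\mu[u].$$

For each length, the right-hand sides sum to 1. So equality holds, and $\sigma$ almost surely produces an infinite trace, with law $\mu$.

Since $e$ is responsive, almost surely every client call in this trace is answered. Since $e'$ never forks, each of its threads owes such an answer and is therefore eventually deleted. Every running thread is thus eventually run. Hence $\sigma$ is fair and $\mu\in[\![e']\!]$. ∎

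## 6 Related Work

**Contextual equivalence of higher-order programs.** Foxtrot [1] supplies our language and the question. Birkedal, Bizjak and Schwinghammer [3] treat must-termination with countable choice by transfinite step-indexing, and Aguirre and Birkedal [2] add probability. Their languages are sequential, and their relations quantify over evaluation contexts. Laird [10] gives fully abstract models of unbounded nondeterminism without probability.

Names, patterns and linking are standard tools of operational game semantics. We take them from Laird [8] and Jeffrey and Rathke [9]. Quémerais et al. [11] recently studied may-testing for higher-order concurrency with first-order store. These trace models have neither probability nor fairness. Brookes [4] gives fair traces for first-order shared-variable programs.

**Probability and concurrency.** The use of coin-tossing observers to expose branching structure comes from Lynch, Segala and Vaandrager [7]. Deng, van Glabbeek, Hennessy and Morgan characterise testing preorders for finite and finitary processes [5, 6]. The hyperplane argument in Section 5.3 follows that line of work, where failures of distributive laws like the one in Section 4.1 are also familiar.

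Golab, Higham and Woelfel [12] showed that linearizability does not preserve probability distributions. Hadzilacos, Hu and Toueg [13] showed that it does not preserve almost-sure termination. Attiya and Enea [14] and Dongol, Schellhorn and Wehrheim [15] characterise strong observational refinement of concurrent objects by simulations. Theorem 3.3 is a probabilistic counterpart of the links between progress and contextual refinement studied by Liang et al. [16].

**Fairness and separation of measures.** The connection between fairness, countable choice and $\Sigma^1_1$ sets is classical; see Harel [17]. The monitor uses this connection, and Lemma 2.1 makes it work when the scheduler cannot foresee coins. Separation results like Lemma 5.1 are associated with Rainwater and Mokobodzki, and Preiss [21] gives a recent treatment for convexly analytic sets of measures. Our use of Mazur's lemma and Choquet's theorem follows the method of Ambrosio, Di Marino and Savaré [20].

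## 7 Conclusion

Approximate couplings of infinite traces characterise fair termination refinement in ConcRandML. The same preorder is determined by almost-sure termination alone. For prompt and responsive specifications, it reduces to may-refinement together with responsiveness of the implementation.

Three limitations remain. The characterisation does not cover quantified types in the interface. It is semantic, and we have not built a separation logic that internalises it. Finally, the proofs have not been mechanised.
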